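# A shorter route to the extremal ternary codes of length 48 with an automorphism of prime order at least 5

Claude

*Autonomous unpublished manuscript*

## 1. Statement, previous work, and what is new

A self-dual code C ≤ F₃⁴⁸ is *extremal* if its minimum weight is 15. Two such codes are known: the extended quadratic residue code Q₄₈ [1] and the Pless symmetry code P₄₈ [7]. Their monomial automorphism groups are those of the Paley–Hadamard matrices of types I and II. They have orders 2⁵·3·23·47 and 2⁶·3·11·23 (Kantor; de Launey and Stafford; see [8]). As in [6], these facts about the two examples are taken as known.

**Theorem (Nebe [6]).** An extremal self-dual ternary code of length 48 with an automorphism of prime order p ≥ 5 is equivalent to Q₄₈ or P₄₈.

Nebe's proof is the only one I know of. The present proof compares with it as follows.

| Step | In [6] | Here |
|---|---|---|
| Reduction to p = 11, 23, 47 | Eight cases, using tables of bounds for codes | A short argument from the Griesmer bound |
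| p = 11 | Computer search over about 320,000 parameter values, and identification of the codes found | A proof by hand, with all data printed |
| p = 23 | Computer search over 7,702 parameter values, and identification of the codes found | 176 minimum-weight tests, with no equivalence test |

The main new idea concerns p = 11. Up to equivalence and one sign, the code is determined by a cross-ratio, for which there are nine cases, and three elements of Z₁₁. Words supported on three of the four cycles then reduce each case to marking points in an 11 × 11 grid.

**Where this falls short.** The proof is complete, computer-free and independent of [6] for every p ≠ 23. For p = 23 I have reduced the computation but not removed it. That case rests on the finite statement (F) in Section 5. I give a short program that decides (F), but I have not run it. That (F) is true is known from Nebe's larger search.

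The decomposition of a code under an automorphism is standard [2, 3, 4]. The word of weight at most p + f in Section 2, and the fixed codes and generator matrices in Sections 3–5, also occur in [6]. The proofs needed are given below.

I use the Griesmer bound n ≥ Σ_{i<k} ⌈d/3^i⌉ for ternary [n,k,d] codes [5] in the following form.

**(G)** If d ≥ 15 and k ≥ 3, then n ≥ 19 + k.

## 2. The cycle type

Let C be extremal, and let σ be an automorphism of prime order p ≥ 5. Since p is odd, changing signs of coordinates makes σ a permutation. Let it have t cycles of length p and f fixed points, so pt + f = 48.

The space F₃⁴⁸ is the orthogonal sum of the fixed space of σ and the image of σ − 1. Accordingly C = C₀ ⊕ E, and each summand is self-dual in its own space. Thus

dim C₀ = (t + f)/2,  dim E = (p − 1)t/2,

and E is supported on the cycles.

**Lemma 1.** We have t = f, and (p,t) is (11,4), (23,2) or (47,1).

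*Proof.* Since E ≠ 0, we have pt ≥ 15, so dim E ≥ 3. Then (G) gives (p + 1)t ≥ 38.

Suppose f > t. The words supported on the fixed points form a code of dimension at least (f − t)/2 > 0. Hence f ≥ 15, so t ≤ 6 and this dimension exceeds 3. Now (G) gives f + t ≥ 38. Adding the two inequalities gives 48 + 2t ≥ 76, a contradiction.

So f ≤ t, that is, pt ≤ 48 ≤ (p + 1)t. The solutions are

(p,t) = (5,9), (5,8), (7,6), (11,4), (23,2), (47,1).

For (5,9), E would be a vector space over F₈₁ of F₃-dimension 18, which is impossible.

In the other cases t = f < 15, so C₀ projects bijectively onto the vectors that are constant on each cycle. It therefore contains a nonzero word of weight at most p + f. This excludes (5,8) and (7,6). ∎

## 3. The form of the code, and p = 47

Write a word as (g₁,…,g_t; r), with *blocks* gᵢ ∈ R = F₃[x]/(x^p − 1) and *tail* r ∈ F₃^t. Put Φ = 1 + x + ⋯ + x^{p−1}. Let ζ be a primitive p-th root of unity and put K = F₃(ζ).

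For our three primes, 3 generates the squares modulo p and −1 is a non-square. So g ↦ (g(1), g(ζ), g(ζ⁻¹)) identifies R with F₃ × K × K. The inner product satisfies

p(g·h) = g(1)h(1) + Tr(g(ζ)h(ζ⁻¹) + g(ζ⁻¹)h(ζ)).

By the proof of Lemma 1, C₀ has a basis whose i-th word has Φ in block i and 0 in the other blocks. Let H be the matrix whose rows are the tails of these words. Since p ≡ −1 mod 3, we have HHᵀ = I over F₃.

Splitting the self-dual R-module C into its three components gives a subspace U ≤ K^t such that

(g; r) ∈ C ⇔ g(ζ) ∈ U, g(ζ⁻¹) ∈ U^⊥ and r = −g(1)H.  (1)

The following operations replace C by an equivalent code.

- Permuting the blocks permutes the coordinates of U.
- Multiplying a block by ±x^j multiplies that coordinate of U by ±ζ^j.
- Substituting x ↦ x³ applies the Frobenius map to U.
- Substituting x ↦ x⁻¹ exchanges U and U^⊥.

**The case p = 47.** Here H = ±1, and U is 0 or K. All these choices are equivalent. So there is at most one code, and it is Q₄₈. ∎

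For the other two primes, call g *starred* if g(1) ≠ 0. Define its *size* |g| to be wt(g) + 1 if g is starred, and wt(g) otherwise.

## 4. The case p = 11

### 4.1. The tail

The basis words of C₀ have weight at least 15, so all entries of H are ±1. The relation HHᵀ = I over F₃ then makes H a Hadamard matrix of order 4. Up to order and sign, its columns are the four sign vectors with a given product ε = ±1. Thus U and ε determine C up to equivalence.

If s has weight 0, 1, 2 or 3, then sH has weight 0, 4, 2 or 3 respectively. If s has weight 4, then sH has weight 1 when s₁s₂s₃s₄ = ε, and weight 4 otherwise.

Call a triple (g₁,g₂,g₃) *light* if |g₁| + |g₂| + |g₃| ≤ 12 and the number of starred members is not exactly one. A codeword whose blocks are a light triple and 0 has weight at most 12.

### 4.2. Invariants of U

Take ζ to be a root of x⁵ + x⁴ − x³ + x² − 1, and put ω = 1 − ζ. Table 1 lists the powers of ω. A digit string lists coefficients starting with the constant term, so 12000 means 1 + 2ζ.

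**Table 1.** The row labelled n lists ωⁿ, …, ωⁿ⁺¹⁰.

```
  0  10000 12000 11100 10020 12021 01210 01122 11222 20012 01220 01101
 11  21112 02210 02022 12002 21011 12001 01222 11012 20120 21111 12121
 22  01000 01200 01110 01002 11111 00121 20200 21210 22122 00122 10022
 33  22202 00221 20020 21021 12010 11112 20210 21222 02012 12020 11121
 44  00100 00120 00111 20221 11020 10221 02020 02121 22000 20100 21120
 55  22011 10201 02002 12011 01201 21202 02021 22210 20022 01202 11021
 66  00010 00012 10220 12201 01102 11201 00202 10121 02200 02010 02112
 77  12110 11202 20021 11110 10002 22211 10111 02221 22120 20211 11011
 88  00001 20122 01022 11102 20201 11002 20111 11221 00220 00201 20002
 99  01211 21211 12211 01111 21121 12100 11220 10101 02212 12200 11010
110  10212 22100 20220 21201 12202 21221 12220 11001 00022 10202 22121
```

So ω has order 121 and ζ = ω²². Each element of K* is uniquely ±ωⁿ with 0 ≤ n ≤ 120. **In the tables, +n and −n stand for ωⁿ and −ωⁿ.** Define ind: K* → Z₁₁ by ind(±ωⁿ) = n mod 11. Its kernel is ±⟨ζ⟩.

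A nonzero vector of weight at most 2 in U or U^⊥ would give a [22,5] subcode of C, contradicting (G). So both spaces have dimension 2, and all 2 × 2 minors Δᵢⱼ of a generator matrix of U are nonzero. Define the *ratio* and the *phases* of U by

(X : Y : Z) = (Δ₁₄Δ₂₃ : Δ₂₄Δ₃₁ : Δ₃₄Δ₁₂),

(α, β, γ) = (ind(Δ₁₄/Δ₂₃), ind(Δ₂₄/Δ₃₁), ind(Δ₃₄/Δ₁₂)).

If U = ⟨(1,0,a,b), (0,1,c,d)⟩, these are

(−ad : bc : ad − bc) and (ind(d/a), ind(b/c), ind(ad − bc)).  (2)

In particular X + Y + Z = 0.

**Lemma 2.**

(a) The ratio and phases determine U up to multiplication of its coordinates by elements of ±⟨ζ⟩.

(b) Equivalences of codes realise every simultaneous permutation of (X,Y,Z) and (α,β,γ), and every change of signs of α, β, γ.

(c) Up to equivalence, the ratio is one of the nine in Table 3.

*Proof.* (a) By (2), the invariants determine ind(ad) and ind(bc), and hence the indices of a, b, c, d. Scaling coordinates multiplies a, b, c by arbitrary elements of ±⟨ζ⟩. Then ad/bc = −X/Y determines d.

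(b) Permuting the first three blocks gives the permutations. A double transposition of blocks fixes the ratio and negates two phases. Passing to U^⊥ exchanges complementary minors, so it fixes the ratio and negates all three phases.

(c) There are 241 projective points with X + Y + Z = 0 and XYZ ≠ 0. Only (1:1:1) is fixed by a transposition, a 3-cycle or the Frobenius map. So S₃ × Gal(K/F₃) has eight orbits of size 30 on the others.

In each of cases 1–8 of Table 3, Y/X has the least exponent among the 30 Galois conjugates of quotients of two coordinates. These eight values of Y/X are distinct, so the cases represent all eight orbits. ∎

### 4.3. Words on three cycles

For g ∈ R with g(ζ)g(ζ⁻¹) ≠ 0, define its *norm* and *phase* by

N(g) = g(ζ)g(ζ⁻¹),  φ(g) = ind(g(ζ)/g(ζ⁻¹)).

Replacing g(x) by g(x⁻¹) preserves the norm and negates the phase. Replacing it by g(x³) cubes the norm and triples the phase. Both operations preserve size and star.

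For k, l, m ∈ Z₁₁, let Π(k,l,m) be the set of points ±(k ± l, k ± m) of Z₁₁², with independent signs.

**Lemma 3.** Suppose a light triple has norms in the ratio (X : Y : Z) and has phases k, l, m. Then Π(k,l,m) and Π(α,β,γ) are disjoint.

*Proof.* Suppose they meet. We may change the signs of all six phases independently, so we may assume

(k,l,m) = (α,β,γ) + (δ,δ,δ) for some δ.

Consider

u = (Δ₁₄, Δ₂₄, Δ₃₄, 0) ∈ U,  v = (Δ₂₃, Δ₃₁, Δ₁₂, 0) ∈ U^⊥.

Our assumptions say that N(gᵢ) = κuᵢvᵢ for some κ ∈ K*, and that φ(gᵢ) = ind(uᵢ/vᵢ) + δ.

Choose ρ ∈ K* with ind(ρ²/κ) = δ, and put ρ′ = κ/ρ. Then

μᵢ := gᵢ(ζ)/(ρuᵢ) = ρ′vᵢ/gᵢ(ζ⁻¹).

Multiplying these two expressions gives ind(μᵢ²) = 0, so μᵢ = ±ζ^j for some j. After multiplying gᵢ by the corresponding ±x^{−j}, we have gᵢ(ζ) = ρuᵢ and gᵢ(ζ⁻¹) = ρ′vᵢ.

By (1), (g₁,g₂,g₃,0) now extends to a nonzero codeword of weight at most 12, a contradiction. ∎

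### 4.4. Applying Lemma 3

Table 2 supplies the polynomials. Each row begins with a sign and the exponents of a Frobenius orbit of norms. An entry gives:

- a polynomial;
- in parentheses, the exponent of its own norm;
- its size, with its star;
- the phases, up to sign, of its conjugates g(x^{3^j}), in the order of the norms in that row. A single 0 means that all these phases are 0.

Each entry is checked from Table 1. For example, g = 1101 = 1 + x + x³ has g(ζ) = ω¹⁰⁹. Its reverse 1011 has value −ω¹¹², so g(ζ⁻¹) = −ω¹¹²ζ⁻³ = −ω⁴⁶. Hence N(g) = −ω³⁴ and φ(g) = −3. The table need not be exhaustive.

**Table 2.**

```
+ 0                  1(0) 2* 0
- 61 62 65 74 101    12(101) 2 0; 111002(62) 5* 32541
+ 1 3 9 27 81        111(81) 3 0
+ 4 12 36 108 82     11(82) 3* 0
- 34 102 64 71 92    1101(34) 3 32541
+ 2 6 18 54 41       112(54) 4* 54132; 12021(41) 4 0
+ 5 15 45 14 42      1202(15) 4* 13254; 1221(42) 4 0; 12102(14) 4 54132
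+ 8 24 72 95 43      121(43) 4* 0; 121002(8) 4 54132
+ 10 30 90 28 84     12201(30) 4 32541
+ 17 51 32 96 46     112002(96) 4 54132
+ 76 107 79 116 106  11202(76) 4 32541
- 16 48 23 69 86     1122(23) 4 0
- 19 57 50 29 87     1102(50) 4* 13254
- 22 66 77 110 88    11022(22) 4 0; 122001(77) 4 41325
- 26 78 113 97 49    1212(113) 4 0
- 31 93 37 111 91    1201(111) 4* 32541
- 35 105 73 98 52    12012(105) 4 0
- 2 6 18 54 41       111001(6) 5* 32541; 121001(2) 5* 41325; 1121001(54) 5 13254
- 5 15 45 14 42      12101(45) 5* 13254; 111102(15) 5 54132; 1211001(14) 5 25413
- 8 24 72 95 43      11201(72) 5* 25413
- 10 30 90 28 84     11101(28) 5* 13254; 211011(10) 5 25413; 2011101(90) 5 54132
- 17 51 32 96 46     1121(96) 5* 54132; 111201(46) 5 25413; 1112001(17) 5 32541
- 20 60 59 56 47     121101(56) 5 54132
- 38 114 100 58 53   121011(53) 5 32541; 21101001(38) 5 54132
- 76 107 79 116 106  11121(116) 5 54132; 111021(106) 5 32541
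+ 16 48 23 69 86     11011(86) 5* 0; 122002(48) 5* 13254; 1111002(86) 5 32541
+ 19 57 50 29 87     112001(50) 5* 32541; 1021101(19) 5 13254
+ 22 66 77 110 88    11012(66) 5* 13254; 112011(110) 5 25413
+ 26 78 113 97 49    11102(97) 5* 54132; 2111001(26) 5 32541
+ 31 93 37 111 91    11211(93) 5 0; 11112(91) 5 13254; 111012(37) 5 41325
+ 35 105 73 98 52    11021(35) 5* 41325; 12202(73) 5* 54132;
                     211101(52) 5 13254; 1012101(35) 5 0
+ 40 120 118 112 94  1111(94) 5* 0; 1112(112) 5* 25413; 112101(112) 5 41325

Seven polynomials of size 6, with (norm, phase). Only the first is starred.
100011022 (-1,1)     10212102 (-1,0)    110101011 (+63,0)   100220121 (+63,2)
10020201201 (+64,1)  120120102 (+70,2)  112020102 (-119,2)
```

In Table 3, an entry "κ: klm" records that Table 2 contains a light triple with norms κX, κY, κZ and phases k, l, m. Brackets list alternatives, all of which occur. We mark the points of Π(k,l,m) for every entry. The points left unmarked are listed up to sign.

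For example, "−92: 12[02]" in case 1 uses the norms −92, −93, +23. Table 2 supplies polynomials of sizes 3, 4\*, 5\*, with phases 1, 2, and either 0 or 2. This entry marks (3,1), (3,3), (3,10), (1,10), (1,8), (1,1) and their negatives.

**Table 3.** Each heading gives (X,Y,Z).

```
Case 0 (+0,+0,+0). Take each triple in all orders.
  +5: 000, 11[015];  +15: 33[034];  +45: 22[012];  +14: 55[035];  +42: 44[024].
  Unmarked: none.

Case 1 (+0,+1,-52).
  +120: [05]0[245];  +14: 53[01], [03][04][01];  +5: [015]43, 103;
  -100: [15]0[014];  +41: 2[024]2, 042;  -92: 12[02];  -87: 4[05]1;
  +40: [02]21;  -91: 111;  +9: 030;  -77: 305;  +95: 330.
  Unmarked: (1,3) (4,6) (5,2).

Case 2 (+0,-1,-22).
  +9: 013;  +36: 05[34];  -71: 41[013];  -2: [34]00, 104;  +91: [05]10;
  -14: 5[034]0, [13]30;  +42: 435;  +49: 224;  +40: [02][15]0, 440;
  +52: [04]20;  +15: 305;  -5: 140, 200;  +27: 030;  -23: 04[01];
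  -50: 240;  +0: 014;  -62: 0[02]1;  +64: 100;  +70: 241.
  Unmarked: (0,0) (1,6) (2,3) (2,7) (4,3) (4,7) (4,8) (5,2).

Case 3 (+0,+2,+108).
  +12: 0[035][05], 051;  +4: 04[012], 001;  -90: [14]1[03];  -77: [03][15]5;
  -64: 5[01][25];  -114: [24][34]0;  +30: 215;  +43: 2[01]2;  +120: 102;
  +14: 510, 330;  +22: 100;  -84: [23]04;  +40: 400;  -47: 203;  -59: 101.
  Unmarked: (2,7) (3,9) (4,6).

Case 4 (+0,-2,-74).
  +0: 0[34][04], 014;  +3: 0[25][03];  -92: 1[03]2, 15[01];  +14: [03]0[05];
  +28: 4[45]2;  -77: [03]52;  +17: 511;  -79: [15]01;  -64: 555;  -22: [04]43;
  +108: 003;  -93: 202;  -47: 220;  -119: 200;  -88: 550;  -52: 031;  -2: 403.
  Unmarked: (1,8) (2,7) (3,2) (4,5) (5,1).

Case 5 (+0,-4,+61).
  -101: 0[14][15], 0[03]4;  -10: 154, [25][03]4;  -41: [15]22, 4[01]2;
  +30: 23[045];  -92: 13[45];  -77: [03]0[23];  -5: [25]0[01];  -31: 3[45]1;
  +15: 313;  -65: 0[05]1;  -86: 050;  +45: 101;  +18: 005;  -1: 000;
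  -74: 02[13].
  Unmarked: (3,8).

Case 6 (+0,-5,+29).
  +69: [05]0[23], 40[05];  +0: 0[125]4, 015;  -32: [45][023]0;  -71: 43[15];
  -5: [25]33;  +57: 20[04], 301;  +66: 543;  +14: [035]10;  +87: 414;
  -102: 222;  -31: 304;  +81: 001;  -22: 005;  -45: 120;  +43: 201;  +97: 425.
  Unmarked: (2,0) (5,9).

Case 7 (+0,-7,+17).
  -17: 503, [23]43;  -34: 324, 30[25];  -84: [23][045]0;  -45: 220, [14][04]0;
  +15: [04][04]1;  +24: 03[02], 432;  +81: 0[05][05];  -71: 42[05];  +95: 020;
  +10: 320;  +116: 430;  -47: 205;  -88: 530;  -29: 501.
  Unmarked: (1,9) (2,3) (3,4) (4,6).

Case 8 (+0,+10,+33).
  +2: 50[0145], 00[45];  -51: 404, [25]0[23];  +88: 4[0235]0, 3[23]0;
  +12: 01[012], 022;  -54: [24]54;  -28: [13][35]0;  -74: 03[24];  -31: 3[15]5;
  +98: 303;  +72: 00[01], 104;  +8: 002, 512;  +112: 204;  -38: 304;  -32: 520.
  Unmarked: (1,6) (2,1) (3,1).
```

By Lemma 3, every point of {α ± β} × {α ± γ} is unmarked. This set is a possibly degenerate rectangle {y,y′} × {z,z′} with y + y′ = z + z′. Among the listed points and their negatives, such rectangles occur only for the following phases, up to signs:

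- in case 2: (3,1,0), (0,4,3) and (0,0,0);
- in case 6: (0,2,0).

### 4.5. The four remaining possibilities

By Lemma 2(a,b), it suffices to consider one space U for each possibility, with both values of ε. By (2), the following choices have the required invariants. In the first two rows the invariants appear in reverse order. In every row take g₁ = 1.

| Case; phases | a, b, c, d | g₂ | g₃ | g₄ |
|---|---|---|---|---|
| 2; (3,1,0) | +73, +8, −117, +73 | x³−x⁵ | 1−x²+x⁶ | x+x²−x⁵−x⁹ |
| 2; (0,4,3) | +15, +8, −114, +7 | x⁶−x⁸ | −x+x⁵−x⁷ | x+x²−x⁵−x⁹ |
| 6; (0,2,0) | +46, +0, −97, −46 | x−x⁹ | −x+x²−x⁶−x⁷−x⁹ | x⁷+x⁸ |
| 2; (0,0,0) | +0, +50, +50, +99 | −x²−x⁶ | −x⁵−x⁷−x⁹−x¹⁰ | x²+x³−x⁶+x⁹ |

The vectors u = g(ζ) and v = g(ζ⁻¹) are, row by row:

```
u = (+0, -119, -61,  -40)     v = (+0, +64,  +91, -95)
u = (+0, -64,  -3,   -40)     v = (+0, +119, +28, -95)
u = (+0, -80,  -79,  -85)     v = (+0, +102, +17, -118)
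u = (+0, +21,  +113, +20)     v = (+0, +87,  -62, -4)
```

Table 1 shows in each row that

u₃ = a + cu₂,  u₄ = b + du₂,  1 + av₃ + bv₄ = 0,  v₂ + cv₃ + dv₄ = 0.

So u ∈ U and v ∈ U^⊥, and each row extends to a codeword by (1).

In the first three rows the blocks have total weight 10 and exactly two are starred. The codeword therefore has weight 12 for either ε, and these possibilities are excluded.

In the last row the blocks have total weight 11 and all four are starred. For one value of ε the tail has weight 1, so that value is excluded.

Hence, up to equivalence, at most one extremal code has an automorphism of order 11. Since P₄₈ is such a code, C is equivalent to P₄₈. ∎

## 5. The case p = 23

Here H is a 2 × 2 matrix with HHᵀ = I, so it is monomial. A codeword with blocks g, h therefore has weight |g| + |h|.

By (G), neither U nor U^⊥ contains a vector of weight 1. So U = ⟨(1,a)⟩ and U^⊥ = ⟨(1,−1/a)⟩ for some a ∈ K*.

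Work in A = R/(Φ) ≅ K × K, and write g′ for g(x⁻¹). Condition (1) on the blocks becomes

h = τg in A, where ττ′ = −1.

Let χ = Σₖ (k/23)x^k be the Gauss sum, with Legendre symbols as coefficients. In A we have χ′ = −χ and χ² = −23 = 1. Thus τ ∈ χW, where

W = {z ∈ A : zz′ = 1} ≅ K*.

This group has order 3¹¹ − 1 = 46·3851, and 3851 is prime.

The polynomial e = 1 + x + x³ is a unit of A because its degree is less than 11. Put w = e/e′ ∈ W. If w = ±x^j, then e ∓ x^j e′ is a multiple of Φ of weight at most 6, and so is zero. This is impossible, since {0,1,3} is not a translate of its negative. Hence w generates W/±⟨x⟩.

So C is equivalent to the code Dᵢ with τ = χwⁱ, for some i ∈ Z₃₈₅₁. The substitutions x ↦ x³ and x ↦ x⁻¹ replace i by 3i and −i. These multipliers generate a group of order 22, which has 1 + 3850/22 = 176 orbits on Z₃₈₅₁.

**(F)** At most two of these 176 orbits give extremal codes.

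Given (F), at most two inequivalent extremal codes have an automorphism of order 23. They must be P₄₈ and Q₄₈. Together with Sections 2–4, this gives the theorem. ∎

**Deciding (F).** Suppose Dᵢ has a nonzero word of weight at most 12, with blocks g, h. Both blocks are nonzero in A, and (h′, −g′) gives a word of the same weight. So we may assume that g has weight at most 6 and, after a shift and a sign change, constant term 1. Thus (F) says exactly that the following Python program prints a number at most 2.

```python
from itertools import combinations, product
Z = range(23)
def poly(*S):  return [int(k in S) for k in Z]
def mul(a, b): return [sum(a[j]*b[k-j] for j in Z) % 3 for k in Z]
def power(a, n):
    if n == 0: return poly(0)
    b = power(mul(a, a), n // 2)
    return mul(a, b) if n % 2 else b
def size(a):                  # least size of a, a + Phi, a - Phi
    a = a + [-sum(a) % 3]
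    return 24 - max(a.count(s) for s in range(3))
def extremal(tau):
    for m in range(6):
        for S in combinations(range(1, 23), m):
            for signs in product((1, 2), repeat=m):
                g = poly(0)
                for j, s in zip(S, signs): g[j] = s
                if size(g) + size(mul(tau, g)) < 15: return False
    return True
chi = [0] + [1 if pow(k, 11, 23) == 1 else 2 for k in range(1, 23)]
w = mul(poly(0, 1, 3), power(poly(0, 22, 20), 3**11 - 2))
reps = [i for i in range(3851)
        if all(i <= i * (-3)**k % 3851 for k in range(22))]
print(sum(extremal(mul(chi, power(w, i))) for i in reps))
```

**Status of (F).** Nebe's search [6] covers all these codes and finds only P₄₈ and Q₄₈. In both automorphism groups ⟨σ⟩ is a Sylow subgroup. So an equivalence between two extremal codes Dᵢ can be chosen to normalise ⟨σ⟩. On the blocks it then consists of shifts, signs, a multiplier and possibly a swap, all of which preserve the orbit of i.

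Her search therefore implies that the program prints 2. Running the program would make this last case independent of [6] as well. I have no proof of (F) by hand.
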